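\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Sperner systems with bounded skew distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\cF$ of subsets of an $n$-set is $k$-close Sperner if $1\le\min\{|A\setminus B|,|B\setminus A|\}\le k$ for all distinct $A,B\in\cF$. A problem of Nagy and Patk\'os, which contains Frankl's conjecture on antichains of fixed diameter, is to show that such a family satisfies
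\[
 |\cF|\le\binom nk
\]
whenever $n\ge2k$. We prove this for every $k$ when $n\le2k+3$. For arbitrary $n\ge 2k$, we prove it for families with at most two set sizes, for families with no set size strictly between $k+1$ and $n-k-1$, and for families whose members have equal positive weight. The bound is attained by non-uniform families in each of these three classes. The general problem remains open.
\end{abstract}

\section{Introduction}

Sperner's theorem \cite{Sperner} says that an antichain of subsets of $[n]=\{1,\ldots,n\}$ has at most $\binom n{\lfloor n/2\rfloor}$ members. It is natural to ask how this bound improves when the members must lie close to one another. The layer $\binom{[n]}k$ is the basic example, and one expects it to be optimal for every reasonable notion of closeness.

For an antichain $\cF$ and $n\ge2k$, the bound $|\cF|\le\binom nk$ is known under each of the following conditions on all $A,B\in\cF$:
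\begin{enumerate}
\item $|A\cup B|\le2k+1$, by Milner \cite{Milner};
\item $|A|=|B|$ and $|A\setminus B|\le k$, by Katona \cite{Katona} or by Ray-Chaudhuri and Wilson \cite{RW};
\item $|A\setminus B|\le k$, by a recent theorem of Ge, Xu and Zhao \cite{GXZ}.
\end{enumerate}
In all three cases the \emph{diameter} $\max|A\triangle B|$ of $\cF$ is at most $2k+1$. Frankl \cite{Frankl} conjectured that this weaker condition suffices, that is, that an antichain of diameter at most $d<n$ has at most $\binom n{\lfloor d/2\rfloor}$ members. He proved this when $n$ exceeds a quadratic function of $d$.

A still weaker condition bounds only the \emph{skew distance}
\[
 \sd(A,B)=\min\{|A\setminus B|,\,|B\setminus A|\}.
\]
A family is \emph{$k$-close Sperner} if $1\le\sd(A,B)\le k$ for all distinct members $A,B$. Every antichain of diameter at most $2k+1$ is $k$-close Sperner, while the diameter of a $k$-close Sperner system can be as large as $n$.

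\subsection{Upper bounds for $k$-close Sperner systems}

Boros, Gurvich and Milani\v c \cite{BGM} proved that the characteristic vectors of a $1$-close Sperner system of nonempty sets are linearly independent, so that $|\cF|\le n$. For general $k$, Nagy and Patk\'os \cite{NP} proved $|\cF|\le\sum_{i=0}^k\binom ni$; see Xu and Yip \cite{XY} for refinements. Nagy and Patk\'os also raised the problem of removing all the lower terms, which we state as a conjecture. It implies Frankl's conjecture.

\begin{conjecture}\label{conj}
Let $n\ge2k$. Every $k$-close Sperner system $\cF\subseteq2^{[n]}$ satisfies
\begin{equation}\label{eq:main}
 |\cF|\le\binom nk.
\end{equation}
\end{conjecture}

Let $W_k(\cF)$ be the matrix with rows indexed by $A\in\cF$ and columns by $S\in\binom{[n]}k$, whose entry is $1$ if $S\subseteq A$ and $0$ otherwise. The precise question in \cite[Section~2]{NP} is equivalent to the following one, as we explain in Section~\ref{sec:la}. If $\cF$ is $k$-close Sperner and all its members have size between $k$ and $n-k$, are the rows of $W_k(\cF)$ linearly independent?

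We do not settle Conjecture~\ref{conj} in full. Our first main result answers this question for two patterns of set sizes, with no restriction on $n$ beyond $n\ge 2k$. Call an integer $i$ an \emph{inner size} of $\cF$ if $k<i<n-k$ and $\cF$ has a member of size $i$.

\begin{theorem}\label{thm:inner}
Let $n\ge2k$, and let $\cF\subseteq2^{[n]}$ be $k$-close Sperner. Assume that $\cF$ has at most one inner size, or that its only inner sizes are $k+1$ and $n-k-1$. Then:
\begin{enumerate}
\item If every member has size between $k$ and $n-k$, the rows of $W_k(\cF)$ are linearly independent over $\mathbb R$.
\item The bound \eqref{eq:main} holds.
\end{enumerate}
\end{theorem}

When $n\le2k+3$, the assumption on the inner sizes is automatic.

\begin{corollary}\label{cor:small}
Conjecture~\ref{conj} holds, and the question of Nagy and Patk\'os has a positive answer, for every $k$ and $2k\le n\le2k+3$. In particular, Frankl's conjecture holds for diameters $n-1$ and $n-2$, and for diameter $n-3$ when $n$ is odd.
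\end{corollary}

The case of diameter $n-1$ is the classical problem of antichains without complementary pairs; see \cite{CG}.

Our second main result allows two set sizes in arbitrary position.

\begin{theorem}\label{thm:two}
Let $n\ge2k$, and let $\cF\subseteq2^{[n]}$ be a $k$-close Sperner system whose members have at most two different sizes. Then \eqref{eq:main} holds.
\end{theorem}

For comparison, the method of Alon, Babai and Suzuki \cite{ABS} for families with two set sizes leads to the bound $\binom nk+\binom n{k-1}$. A weighted form of their method does give the sharp bound in the next, simpler, situation. Here the number of set sizes is unrestricted.

\begin{theorem}\label{thm:weights}
Let $n\ge2k$, and let $\cF\subseteq2^{[n]}$ be $k$-close Sperner. Assume that there are positive real numbers $w_1,\ldots,w_n$ such that $\sum_{i\in A}w_i$ is the same for all $A\in\cF$. Then \eqref{eq:main} holds.
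\end{theorem}

Families of equal weight were studied by Heged\"us and R\'onyai \cite{HR}, who proved the same bound for them under a condition on the VC-dimension.

\subsection{Tight $k$-close Sperner systems}

We call a $k$-close Sperner system \emph{tight} if it has exactly $\binom nk$ members. Under condition (iii) above, the only tight systems are the layers $\binom{[n]}k$ and $\binom{[n]}{n-k}$ \cite{GXZ}. For the skew distance there are many more. For example, if $n\ge2k+2$, then
\begin{equation}\label{eq:example}
 \{A\subseteq[n]:n\in A,\ |A|=k+1\}\ \cup\ \{A\subseteq[n]:n\notin A,\ |A|=n-k\}
\end{equation}
is tight and non-uniform. It satisfies the assumptions of all three theorems above, with weights $w_1=\cdots=w_{n-1}=1$ and $w_n=n-2k$.

The construction behind this example also shows that small ground sets cannot be avoided in Conjecture~\ref{conj}. Let $M(n,k)$ be the largest size of a $k$-close Sperner system on $[n]$.

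\begin{proposition}\label{prop:monotone}
For fixed $k$, the difference $M(n,k)-\binom nk$ is a nondecreasing function of $n\ge2k$.
\end{proposition}

Thus Conjecture~\ref{conj} holds for all sufficiently large $n$ only if it holds for every $n\ge2k$. Corollary~\ref{cor:small} settles the first four values of $n$.

\subsection{Structure of the paper}

Section~\ref{sec:la} removes the very small and very large sets and proves Theorem~\ref{thm:weights} by the polynomial method. Section~\ref{sec:harm} recalls the harmonic decomposition of the layers of $2^{[n]}$, and determines how the polynomial that detects skew distance acts on it. Theorem~\ref{thm:inner} is proved in Section~\ref{sec:inner}, by combining orthogonality relations into a positive definite form. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}. Section~\ref{sec:tight} constructs tight systems and proves Proposition~\ref{prop:monotone}.

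\subsection{Notation}

Throughout, $k\ge1$ and $n\ge2k$. For $S\subseteq[n]$, the monomial $x_S=\prod_{i\in S}x_i$ is regarded as the function on $2^{[n]}$ whose value at $X$ is $1$ if $S\subseteq X$ and $0$ otherwise. For $t\ge0$ we put
\[
 f_t(z)=\sum_{i=0}^t(-1)^i\binom zi=\prod_{i=1}^t\Bigl(1-\frac zi\Bigr),
\]
and we put $f_t=0$ for $t<0$. Pascal's rule gives
\begin{equation}\label{eq:diff}
 f_t(z)-f_t(z+1)=f_{t-1}(z).
\end{equation}

\section{A linear algebraic method}\label{sec:la}

\subsection{Polynomials and set sizes}

For $A\subseteq[n]$, let $p_A(X)=f_k(|A\setminus X|)$. Up to a scalar, this is the polynomial used in \cite{NP}. As a multilinear polynomial it has degree at most $k$, and its homogeneous part of degree $k$ is $\sum_{S\subseteq A,\,|S|=k}x_S$.

If $|A|\le|B|$, then $\sd(A,B)=|A\setminus B|$. So in a $k$-close Sperner system $\cF$,
\begin{equation}\label{eq:triangular}
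 f_k(|A\setminus B|)=\begin{cases}1,&A=B,\\0,&A\ne B,\end{cases}
 \qquad\text{for }A,B\in\cF\text{ with }|A|\le|B|.
\end{equation}
When $\cF$ is ordered by size, the matrix $(p_A(B))_{A,B\in\cF}$ is therefore triangular with unit diagonal. Hence the $p_A$ form a basis of the space of real functions on $\cF$. Nagy and Patk\'os ask whether the span of the polynomials $p_A$ contains no nonzero polynomial of degree less than $k$. This holds exactly when their parts of degree $k$, which are the rows of $W_k(\cF)$, are linearly independent.

The following use of Sperner's argument is noted in \cite{NP}. We include the proof because we need to know which sets are changed.

\begin{lemma}\label{lem:lift}
Let $\cF$ be $k$-close Sperner. The members of size less than $k$ can be replaced by equally many sets of size $k$, leaving the other members unchanged, so that the result is $k$-close Sperner. Likewise, the members of size greater than $n-k$ can be replaced by equally many sets of size $n-k$.
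\end{lemma}

\begin{proof}
Suppose that the least size of a member is $i<k$. Each $i$-set lies in $n-i$ sets of size $i+1$, each $(i+1)$-set contains $i+1$ sets of size $i$, and $n-i\ge i+1$. By Hall's theorem, the members of size $i$ have distinct supersets of size $i+1$. Replace them by these supersets.

A new set is not contained in an unchanged member, since $\cF$ is an antichain. It does not properly contain one, since all unchanged members have size at least $i+1$. So the new family is an antichain of the same cardinality. Each new set has size at most $k$, and hence has skew distance at most $k$ from every set. Repeating this step proves the first statement. The second follows by taking complements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weights}}

Write $w(S)=\sum_{i\in S}w_i$, let $b$ be the common weight of the members, and let $\cG$ consist of the members of size at least $k$. By \eqref{eq:triangular}, the monomials $x_S$ with $|S|\le k$ span the functions on $\cG$.

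Let $|S|<k$. If no member of $\cG$ contains $S$, then $x_S=0$ on $\cG$. Otherwise $S$ is a proper subset of a member, so $w(S)<b$. Multiplying the equation $\sum_iw_ix_i=b$ by $x_S$ then gives
\[
 x_S=\frac1{b-w(S)}\sum_{i\notin S}w_i\,x_{S\cup\{i\}}\qquad\text{on }\cG.
\]
By downward induction on $|S|$, the monomials of degree exactly $k$ span the functions on $\cG$. So $W_k(\cG)$ has rank $|\cG|$, and at least $|\cG|$ sets of size $k$ are contained in members of $\cG$. By the first statement of Lemma~\ref{lem:lift}, at least $|\cF|-|\cG|$ sets of size $k$ are contained in no member of $\cG$. Adding the two counts gives \eqref{eq:main}. \qed

\section{Harmonic decomposition approach}\label{sec:harm}

\subsection{Harmonic functions}

Let $L_i$ be the space of real functions on $\binom{[n]}i$, with inner product $\langle\alpha,\beta\rangle=\sum_A\alpha(A)\beta(A)$. The \emph{down operator} $D\colon L_i\to L_{i-1}$ is defined by $(D\alpha)(S)=\sum_{A\supset S}\alpha(A)$, where $L_{-1}=0$. For $0\le j\le n/2$, let $H_j$ be the kernel of $D$ on $L_j$. A function $h\in H_j$ extends to $2^{[n]}$ by $\widetilde h(X)=\sum_{S\subseteq X,\,|S|=j}h(S)$.

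We use the following standard facts; see Delsarte \cite{Delsarte}, and Graver and Jurkat \cite{GJ} for (iv). For the use of this decomposition in Sperner theory, see Proctor \cite{Proctor}.

\begin{proposition}\label{prop:standard}
\begin{enumerate}
\item $\dim H_j=\binom nj-\binom n{j-1}$.
\item For $j\le i\le n-j$, the map sending $h\in H_j$ to the restriction of $\widetilde h$ to $\binom{[n]}i$ is a positive multiple of an isometric embedding $\iota_{i,j}\colon H_j\to L_i$. The space $L_i$ is the orthogonal direct sum of the spaces $\iota_{i,j}H_j$ with $0\le j\le\min\{i,n-i\}$.
\item $D\iota_{i,j}=\sqrt{(i-j)(n-i-j+1)}\;\iota_{i-1,j}$ for $j<i\le n-j$, and $D\iota_{j,j}=0$.
\item The space $\{\widetilde h:h\in H_j\}$ is spanned by the products
\begin{equation}\label{eq:pod}
 \varphi=\prod_{t=1}^j(x_{a_t}-x_{b_t}),
\end{equation}
where $a_1,b_1,\ldots,a_j,b_j$ are distinct elements of $[n]$.
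\end{enumerate}
\end{proposition}

We write $\alpha\in L_i$ as $\sum_j\iota_{i,j}\alpha_j$, and call $\alpha_j\in H_j$ its \emph{$j$-th component}. By (iii), the operator $D^{i-i'}\colon L_i\to L_{i'}$ multiplies the $j$-th component by a positive number if $j\le i'$, and annihilates it if $j>i'$.

For $\alpha\in L_i$, define $\alpha^c\in L_{n-i}$ by $\alpha^c(X)=\alpha([n]\setminus X)$. Complementation is an isometry, and it multiplies \eqref{eq:pod} by $(-1)^j$. Hence (ii) and (iv) give
\begin{equation}\label{eq:complement}
 (\alpha^c)_j=(-1)^j\alpha_j.
\end{equation}

\subsection{The skew distance kernel}

For $k\le u\le v\le n-k$, define $K_{u,v}\colon L_v\to L_u$ by
\[
 (K_{u,v}\beta)(A)=\sum_{|B|=v}f_k(|A\setminus B|)\,\beta(B).
\]

\begin{lemma}\label{lem:kernel}
There are real numbers $\kappa_j(u,v)$, $0\le j\le k$, with the following properties.
\begin{enumerate}
\item For all $\alpha\in L_u$ and $\beta\in L_v$,
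\[
 \langle\alpha,K_{u,v}\beta\rangle=\sum_{j=0}^k\kappa_j(u,v)\langle\alpha_j,\beta_j\rangle.
\]
\item If $\kappa_j(u,v)=0$, then $\kappa_j(u,u)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $j\le\min\{v,n-v\}$, let $\varphi$ be as in \eqref{eq:pod}, and let $|A|=u$. If $A$ contains both or neither of $a_t,b_t$ for some $t$, then interchanging $a_t$ and $b_t$ in $B$ preserves $|A\setminus B|$ and changes the sign of $\varphi(B)$. In this case $(K_{u,v}\varphi)(A)=0=\varphi(A)$.

Now suppose that $A$ contains exactly one element of each pair. Only the sets $B$ with the same property have $\varphi(B)\ne0$. Let $A'$ and $B'$ be the parts of $A$ and $B$ in the remaining $n-2j$ points. If $B$ differs from $A$ on exactly $i$ pairs, then $\varphi(B)=(-1)^i\varphi(A)$ and $|A\setminus B|=|A'\setminus B'|+i$. Applying \eqref{eq:diff} $j$ times, we obtain
\[
 (K_{u,v}\varphi)(A)=\varphi(A)\sum_{B'}\sum_{i=0}^j(-1)^i\binom ji f_k(|A'\setminus B'|+i)
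 =\varphi(A)\sum_{B'}f_{k-j}(|A'\setminus B'|).
\]
The last sum does not depend on $A$ or $\varphi$, and it is zero if $j>k$. By Proposition~\ref{prop:standard}, we get $K_{u,v}\iota_{v,j}=0$ for $j>k$ and $K_{u,v}\iota_{v,j}=\kappa_j(u,v)\iota_{u,j}$ for $j\le k$. Here $\kappa_j(u,v)$ is a positive multiple of
\[
 \EE\,f_{k-j}(|A'\setminus B'|),
\]
where $A'$ is a fixed $(u-j)$-subset and $B'$ is a uniformly random $(v-j)$-subset of an $(n-2j)$-set. This proves (i).

(ii): Put $t=k-j$. If $t$ is even, then $f_t$ is nonnegative on the nonnegative integers and $f_t(0)=1$. Since $u\le v$, the event $A'\subseteq B'$ has positive probability. So $\kappa_j(u,v)>0$, and there is nothing to prove.

If $t$ is odd, then $f_t$ is nonincreasing on the nonnegative integers, by \eqref{eq:diff} and the nonnegativity of $f_{t-1}$. Let $B''$ be a uniformly random $(u-j)$-subset of $B'$. Then $B''$ is uniformly distributed among all $(u-j)$-subsets, and $|A'\setminus B''|\ge|A'\setminus B'|$. Therefore
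\[
 \EE\,f_t(|A'\setminus B''|)\le\EE\,f_t(|A'\setminus B'|).
\]
The two sides are positive multiples of $\kappa_j(u,u)$ and $\kappa_j(u,v)$ respectively, and (ii) follows.
\end{proof}

Suppose that $\alpha\in L_u$ and $\beta\in L_v$ are supported on the same $k$-close Sperner system. By \eqref{eq:triangular} and Lemma~\ref{lem:kernel}(i),
\begin{align}
 \sum_{j=0}^k\kappa_j(u,u)\|\alpha_j\|^2&=\|\alpha\|^2,\label{eq:same}\\
 \sum_{j=0}^k\kappa_j(u,v)\langle\alpha_j,\beta_j\rangle&=0\qquad\text{if }u<v.\label{eq:cross}
\end{align}
Equation \eqref{eq:same} gives the following form of the uniform theorem of \cite{RW}.

\begin{lemma}\label{lem:uniform}
Let $k\le u\le n-k$, and let $\alpha\in L_u$ be supported on a $k$-close Sperner system. If $\alpha_j=0$ for all $j\le k$, then $\alpha=0$.
\end{lemma}

\section{Systems with restricted inner sizes}\label{sec:inner}

In this section we prove Theorem~\ref{thm:inner}. The replacements in Lemma~\ref{lem:lift} do not change the inner sizes, so (ii) follows from (i). We therefore assume that all sizes in $\cF$ lie between $k$ and $n-k$.

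The operator $D^{i-k}$ maps the indicator of an $i$-set $A$ to $(i-k)!$ times the indicator of the $k$-subsets of $A$. So, after rescaling each layer, a linear relation among the rows of $W_k(\cF)$ takes the form
\begin{equation}\label{eq:relation}
 \sum_{i=k}^{n-k}D^{i-k}\lambda^{(i)}=0,
\end{equation}
where $\lambda^{(i)}\in L_i$ is supported on $\cF$. We must show that every $\lambda^{(i)}$ is zero.

Since $\cF$ is an antichain, the functions $\lambda^{(i)}$ and $D^{i'-i}\lambda^{(i')}$ have disjoint supports when $i<i'$. Thus
\begin{equation}\label{eq:antichain}
 \langle\lambda^{(i)},D^{i'-i}\lambda^{(i')}\rangle=0\qquad(i<i').
\end{equation}
Taking the inner product of \eqref{eq:relation} with $\lambda^{(k)}$ gives $\lambda^{(k)}=0$. We also note that a function in $L_{n-k}$ has only components with $j\le k$. Hence
\begin{equation}\label{eq:injective}
 D^r\text{ is injective on }L_{n-k}\text{ for }0\le r\le n-2k.
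\end{equation}

\subsection{At most one inner size}

If $\cF$ has no inner size, then \eqref{eq:relation} and \eqref{eq:injective} give $\lambda^{(n-k)}=0$, and we are done.

Suppose that $u$ is the only inner size. Put $\alpha=\lambda^{(u)}$ and $\gamma=D^{n-k-u}\lambda^{(n-k)}$. Then \eqref{eq:relation} reads $D^{u-k}(\alpha+\gamma)=0$, so the components of $\alpha+\gamma$ with $j\le k$ vanish. The function $\gamma$ has only such components, so $\langle\alpha+\gamma,\gamma\rangle=0$. Also $\langle\alpha,\gamma\rangle=0$ by \eqref{eq:antichain}. Therefore $\gamma=0$. Now $\lambda^{(n-k)}=0$ by \eqref{eq:injective}, and $\alpha=0$ by Lemma~\ref{lem:uniform}.

\subsection{The inner sizes $k+1$ and $n-k-1$}

We may assume that these two sizes are distinct, so that $r:=n-2k-2\ge1$. Put
\[
 \alpha=\frac1{r!}\lambda^{(k+1)}\in L_{k+1},\qquad
 \beta=\lambda^{(n-k-1)}\in L_{n-k-1},\qquad
 \gamma=D\lambda^{(n-k)}\in L_{n-k-1}.
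\]
These functions have components indexed by $0\le j\le k+1$, and $\gamma_{k+1}=0$. By Proposition~\ref{prop:standard}(iii), the operator $D^r/r!\colon L_{n-k-1}\to L_{k+1}$ multiplies the $j$-th component by
\[
 e_j=\frac1{r!}\prod_{i=k+2}^{n-k-1}\sqrt{(i-j)(n-i-j+1)}=\binom{n-k-1-j}r.
\]
In particular, $e_{k+1}=1$, and $e_j\ge r+1\ge2$ for $j\le k$. Relation \eqref{eq:relation} says that $D$ annihilates $\alpha+D^r(\beta+\gamma)/r!$. Equivalently,
\begin{equation}\label{eq:alpha}
 \alpha_j=-e_j(\beta_j+\gamma_j)\qquad(0\le j\le k).
\end{equation}

The three instances of \eqref{eq:antichain} for the sizes $k+1$, $n-k-1$ and $n-k$ are
\begin{equation}\label{eq:three}
 \sum_{j=0}^{k+1}e_j\langle\alpha_j,\beta_j\rangle=0,\qquad
 \sum_{j=0}^ke_j\langle\alpha_j,\gamma_j\rangle=0,\qquad
 \sum_{j=0}^k\langle\beta_j,\gamma_j\rangle=0.
\end{equation}
A $(k+1)$-set and its complement have skew distance $k+1$, so they do not both belong to $\cF$. Hence $\langle\alpha^c,\beta\rangle=0$. With $\sigma_j=(-1)^{k+1-j}$, equation \eqref{eq:complement} turns this into
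\begin{equation}\label{eq:fourth}
 \sum_{j=0}^{k+1}\sigma_j\langle\alpha_j,\beta_j\rangle=0.
\end{equation}

Subtract the three equations \eqref{eq:three} from \eqref{eq:fourth}. The terms with $j=k+1$ cancel, because $\sigma_{k+1}=e_{k+1}=1$. Substituting \eqref{eq:alpha} in the other terms gives
\begin{equation}\label{eq:form}
 \sum_{j=0}^k\Bigl(e_j(e_j-\sigma_j)\|\beta_j\|^2+(2e_j^2-\sigma_je_j-1)\langle\beta_j,\gamma_j\rangle+e_j^2\|\gamma_j\|^2\Bigr)=0.
\end{equation}
For $e\ge2$ and $\sigma=\pm1$, we have $e(e-\sigma)>0$ and
\[
 (2e^2-\sigma e-1)^2-4e^3(e-\sigma)=1+2\sigma e-3e^2<0.
\]
So each summand in \eqref{eq:form} is a positive definite form in $(\beta_j,\gamma_j)$. It follows that $\beta_j=\gamma_j=0$ for all $j\le k$, and then $\alpha_j=0$ for all $j\le k$ by \eqref{eq:alpha}.

Lemma~\ref{lem:uniform} now gives $\alpha=0$ and $\beta=0$. Finally, $\gamma=0$, so $\lambda^{(n-k)}=0$ by \eqref{eq:injective}. This completes the proof of Theorem~\ref{thm:inner}. \qed

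\section{Systems with two sizes}\label{sec:two}

For two arbitrary sizes, we replace $W_k(\cF)$ by another linear map into a space of dimension $\binom nk$. The map is chosen separately on each component, according to the numbers $\kappa_j(u,v)$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The replacements in Lemma~\ref{lem:lift} do not increase the number of sizes, and the case of one size is contained in Theorem~\ref{thm:inner}. So we may assume that the sizes are $u$ and $v$, with $k\le u<v\le n-k$.

Let $V$ be the space of pairs $(\alpha,\beta)\in L_u\oplus L_v$ supported on $\cF$. It has dimension $|\cF|$. Let $J$ be the set of $j\in\{0,\ldots,k\}$ with $\kappa_j(u,v)\ne0$. Define a linear map $T=(T_0,\ldots,T_k)\colon V\to\bigoplus_{j=0}^kH_j$ by
\[
 T_j(\alpha,\beta)=\begin{cases}
 \kappa_j(u,u)\alpha_j+\kappa_j(u,v)\beta_j,&j\in J,\\
 \beta_j,&j\notin J.
 \end{cases}
\]
We show that $T$ is injective. Suppose that $T(\alpha,\beta)=0$. Adding \eqref{eq:same} and \eqref{eq:cross} gives
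\[
 \|\alpha\|^2=\sum_{j\in J}\langle\alpha_j,T_j(\alpha,\beta)\rangle
 +\sum_{\substack{0\le j\le k\\ j\notin J}}\kappa_j(u,u)\|\alpha_j\|^2.
\]
The first sum is zero, and the second is at most zero by Lemma~\ref{lem:kernel}(ii). Hence $\alpha=0$. Each $T_j(0,\beta)$ is a nonzero multiple of $\beta_j$, so $\beta_j=0$ for all $j\le k$. By Lemma~\ref{lem:uniform}, $\beta=0$.

Thus $T$ is injective, and Proposition~\ref{prop:standard}(i) gives
\[
 |\cF|\le\sum_{j=0}^k\left(\binom nj-\binom n{j-1}\right)=\binom nk.\qedhere
\]
\end{proof}

\section{Constructions of tight systems}\label{sec:tight}

Let $\cF\subseteq2^{[n]}$ be $k$-close Sperner, with all sizes between $k$ and $n-k$. Define two families on $[n+1]$ by
\begin{align*}
 \cF^-&=\cF\cup\Bigl\{S\cup\{n+1\}:S\in\binom{[n]}{k-1}\Bigr\},\\
 \cF^+&=\bigl\{A\cup\{n+1\}:A\in\cF\bigr\}\cup\binom{[n]}{n+1-k}.
\end{align*}
For $k=1$, these are instances of the gluing operation in \cite{BGM}.

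\begin{lemma}\label{lem:extend}
Both $\cF^-$ and $\cF^+$ are $k$-close Sperner, have all sizes between $k$ and $n+1-k$, and have $|\cF|+\binom n{k-1}$ members.
\end{lemma}

\begin{proof}
The new sets in $\cF^-$ contain $n+1$, so they are not contained in any member of $\cF$. They have only $k-1$ points in $[n]$, so they contain no member of $\cF$. They have size $k$, so their skew distance from any set is at most $k$. This proves the statement for $\cF^-$. The family $\cF^+$ is obtained by taking complements in $[n]$, applying the first construction, and taking complements in $[n+1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
By Lemma~\ref{lem:lift}, some $k$-close Sperner system with $M(n,k)$ members has all sizes between $k$ and $n-k$. Lemma~\ref{lem:extend} then gives
\[
 M(n+1,k)\ge M(n,k)+\binom n{k-1}=M(n,k)+\binom{n+1}k-\binom nk.\qedhere
\]
\end{proof}

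\begin{remark}
Starting from $\binom{[2k]}k$, any sequence of the two constructions gives a tight system. The family \eqref{eq:example} is $\cF^+$ for $\cF=\binom{[n-1]}k$. Alternating the two constructions gives tight systems with arbitrarily many inner sizes. These lie outside the scope of Theorems~\ref{thm:inner} and~\ref{thm:two}, and a proof of Conjecture~\ref{conj} in full would have to be sharp for all of them.
\end{remark}

\end{document}
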